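\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}

\title{Simultaneous Soft Graviton Theorems and BMS Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nested Ward identities of BMS charges are known to give the soft theorems in which gravitons become soft one after another. We study the limit in which any number of gravitons become soft at the same rate, at tree level and for hard particles of any mass and spin. We extend the multiple soft graviton theorem from subleading to sub-subleading order, with explicit soft factors. We then prove that it is the only solution of the nested Ward identities which is local and universal, in a sense that we specify. At subleading order in four dimensions, supertranslations and superrotations fix the double soft factor for opposite helicities. For each equal-helicity pair they leave exactly one constant, which the sub-subleading Ward identity fixes. We also identify the finite transformation by which the soft gravitons act on the hard particles, and show that at second order it leaves the generalised BMS group.
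\end{abstract}

\section{Introduction}

The first three terms in the soft expansion of a graviton amplitude \cite{weinberg,CS} have each been related to a conservation law at null infinity. The leading term is the Ward identity of supertranslations \cite{strom}, the subleading term is that of superrotations \cite{superrot}, and the sub-subleading term is that of a further family of asymptotic charges \cite{subsub}.

With several soft gravitons one must say how their energies are related. In a \emph{consecutive} limit each graviton is much softer than the next. In the \emph{simultaneous} limit their energy ratios are held fixed. The simultaneous soft factor is a function of these ratios, and the consecutive factors describe only its behaviour near the boundary.

Anupam, Kundu and Ray \cite{AKR} obtained the leading and subleading consecutive double soft theorems from nested Ward identities of two BMS charges, for massless hard particles. They left open the corresponding question for the subleading simultaneous theorem. Since then, antisymmetrised consecutive limits have been matched to the charge algebra through sub-subleading order \cite{DFH,CL}, and the dependence on the order of limits has been studied in \cite{PS,narayanan}. The ends of the known simultaneous factor were related to this dependence in \cite{XC}. As far as we know, the simultaneous factor has not been recovered from Ward identities.

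On the amplitude side, the simultaneous theorem is known through subleading order. It was found for two gravitons in \cite{klose}, and for any number of gravitons by Chakrabarti, Kashyap, Sahoo, Sen and Verma \cite{CKSSV}. At sub-subleading order, Laddha and Sen \cite{LS} gave the general theorem for one graviton. A recent Wilson line analysis \cite{GWL} proposed one universal contribution to the sub-subleading double soft factor and left its confirmation to later work.

In this paper we address both problems. We derive the complete sub-subleading simultaneous theorem for any number of soft gravitons (Theorem~\ref{thm:soft}). We then show that, given locality and universality, this theorem is equivalent to the nested Ward identities, and we determine how much of its subleading term follows from BMS symmetry alone (Theorem~\ref{thm:ward}).

Several of our tools are borrowed. Coupling soft gravitons through a covariantised gauge-fixed action is Sen's method \cite{sen,CKSSV}. The soft background is a gravitational perturbiner \cite{perturbiner}. Exponentiation along hard lines underlies gravitational Wilson lines \cite{white} and soft-collinear gravity \cite{BHS}. The idea that soft theorems and locality can fix an amplitude appears in Rodina's work \cite{rodina}.

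The paper is organised as follows. Section~\ref{sec:single} fixes notation and recalls the single soft theorems. Section~\ref{sec:multi} derives the simultaneous theorem from Feynman diagrams, and Section~\ref{sec:ward} recovers it from Ward identities. Section~\ref{sec:finite} relates it to a finite transformation of the hard particles. We close with the limitations of the analysis. The soft factors are computed in Appendix~\ref{app:kernels} and compared with consecutive limits in Appendix~\ref{app:checks}.

\section{Single Soft Theorems and Their Ward Identities}\label{sec:single}

We consider tree amplitudes of Einstein gravity in $d\geq4$ flat dimensions, coupled to finitely many matter fields. The matter Lagrangian is local, generally covariant and at least quadratic in the matter fields. It may contain non-minimal couplings to curvature. We assume that, after covariant gauge fixing, the propagators have simple poles on the mass shells. The signature is mostly plus, $8\pi G=1$, and all momenta are incoming.

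The hard particles, which may include gravitons, have momenta $p_i$ and polarisations $\zeta_i$, with $i=1,\dots,n$. Their amplitude is $M_0$. The soft gravitons have momenta $\tau k_a$ and polarisations $\ep_a^\mu\ep_a^\nu$, where $\ep_a^2=\ep_a\cdot k_a=0$. We write $k_a=\omega_a\hat k_a$, where $\omega_a$ is the energy. The simultaneous expansion with $N$ soft gravitons is
\begin{equation}\label{expansion}
M_N(\tau k_1,\dots,\tau k_N)=\sum_{r\geq0}\tau^{r-N}M_N^{(r)}(k_1,\dots,k_N).
\end{equation}
Amplitudes include the momentum conserving delta function, and are expanded as distributions at fixed hard momenta. The kinematics is generic. In particular, no internal line of $M_0$ is on shell.

For a set $A$ of soft labels let $K_A=\sum_{a\in A}k_a$. For a hard momentum $p$ let
\begin{equation}
\xi_A=p\cdot K_A,\qquad \nu_a=p\cdot\hat k_a,\qquad u_a=p\cdot\ep_a .
\end{equation}
A superscript $i$ means that $p=p_i$. We treat two-index tensors as matrices using the flat metric, with $v\wedge v'=vv'-v'v$ and $v\odot v'=vv'+v'v$. Define
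\begin{equation}\label{onekernels}
F_a=k_a\wedge\ep_a,\qquad w_a(p)=\frac{u_a^2}{\xi_a},\qquad \lambda_a(p)=\frac{u_a}{\xi_a}F_a ,
\end{equation}
so that $F_ap=u_ak_a-\xi_a\ep_a$. For an antisymmetric matrix $\lambda$, let $J_i(\lambda)$ be the generator of $(p_i,\zeta_i)\mapsto(e^{\lambda}p_i,D(e^{\lambda})\zeta_i)$, where $D$ is the Lorentz representation of the field.

The single soft theorems \cite{weinberg,CS,BDDN,LS} state that adding a graviton of momentum $zk_a$ to a tree amplitude $M$ gives
\begin{equation}\label{single}
\Big[z^{-1}S_a^{(0)}+S_a^{(1)}+zS_a^{(2)}\Big]M+O(z^2),
\end{equation}
where, with sums over all legs of $M$,
\begin{equation}\label{singleops}
S_a^{(0)}=\sum_i w_a(p_i),\quad S_a^{(1)}=\sum_iJ_i\big(\lambda_a(p_i)\big),\quad
S_a^{(2)}=\sum_i\Big[\frac{J_i(F_a)^2}{2\,p_i\cdot k_a}+\mathcal N_{a,i}\Big].
\end{equation}
The matrix $\mathcal N_{a,i}$ acts on spin and species labels, and is fixed by the two- and three-point functions \cite{LS}. In our theories it vanishes on graviton legs.

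In four dimensions, the three terms of \eqref{single} are the unsmeared forms of Ward identities $\langle\mathrm{out}|[Q,\mathcal S]|\mathrm{in}\rangle=0$. The charges are supertranslations \cite{strom}, superrotations \cite{superrot} and, for the universal part of $S^{(2)}$, the charges of \cite{subsub}. Massive particles were included in the first two in \cite{massive}. We use the identities only in the form \eqref{single}, and call them Ward identities in any dimension.

\section{Simultaneous Multiple Soft Graviton Theorems}\label{sec:multi}

Introduce commuting parameters $t_a$ with $t_a^2=0$, and let $t_A=\prod_{a\in A}t_a$. The amplitudes with soft gravitons in the set $A$ are collected in
\begin{equation}
Z(t,\tau)=M_0+\sum_{A\neq\emptyset}t_A\,M_A(\tau k).
\end{equation}
Every series in the $t_a$ terminates. Below, sums over $A$ run over non-empty sets.

\subsection{The Soft Background}

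Let $y=\tau x$ and $T_A(y)=t_Ae^{iK_A\cdot y}$. The soft gravitons generate a solution of the vacuum Einstein equations \cite{perturbiner},
\begin{equation}
g^{\mu\nu}=\eta^{\mu\nu}-2\gamma^{\mu\nu},\qquad \gamma=\sum_A\gamma_AT_A,\qquad\gamma_a=\ep_a\ep_a .
\end{equation}
Since $K_A^2\neq0$ for $|A|\geq2$, we may use harmonic coordinates. The equations then read
\begin{equation}\label{einstein}
g^{\alpha\beta}\partial_\alpha\partial_\beta g^{\mu\nu}=2g^{\alpha\gamma}g^{\beta\delta}\,\Gamma^\mu_{\alpha\beta}\Gamma^\nu_{\gamma\delta},
\end{equation}
and determine the $\gamma_A$ recursively. We use the orthonormal frame $E=(1-2\gamma)^{1/2}$.

To each hard momentum $p$ we attach the three quantities of geometric optics,
\begin{equation}
W=\sum_Aw_AT_A,\qquad \rho=\sum_A\rho_AT_A,\qquad \Lambda=\exp\sum_A\lambda_AT_A .
\end{equation}
With $\pi_\mu=p_\mu-i\partial_\mu W$ and $\pi^\mu=g^{\mu\nu}\pi_\nu$, they are defined by
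\begin{equation}\label{optics}
\pi^\mu\pi_\mu=p^2,\qquad 2\pi^\mu\partial_\mu\rho+\nabla_\mu\pi^\mu=0,\qquad \pi^\mu\nabla_\mu(\Lambda v)=0 .
\end{equation}
In the last equation $v$ is any constant vector, and $\Lambda v$ is a set of frame components. Thus $W$ is the eikonal phase, $e^\rho$ is the focusing factor, and $\Lambda$ is the Lorentz transformation given by parallel transport.

Each equation in \eqref{optics} expresses $\xi_A$ times the coefficient of $T_A$ through coefficients of proper subsets of $A$. The solution is therefore unique. We call its coefficients \emph{kernels}. They are rational in $p$, with $w_A$ homogeneous of degree one and $\lambda_A,\rho_A$ of degree zero. For one graviton they are \eqref{onekernels} and $\rho_a=0$. The field $\pi$ is geodesic, so its frame components are
\begin{equation}\label{Epi}
E\pi=\Lambda p .
\end{equation}

\subsection{Factorization for Any Number of Soft Gravitons}

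Let $W_i$, $\rho_i$ and $\Lambda_i$ be the values at $y=0$ for $p=p_i$.

\begin{theorem}\label{thm:finite}
To all orders in the $t_a$,
\begin{equation}\label{finite}
Z(t,\tau)=\exp\Big(\frac1\tau\sum_iW_i\Big)\Big[e^{\sum_i\rho_i}\,M_0\big(\Lambda_ip_i,\,D(\Lambda_i)\zeta_i\big)+\tau R(t,\tau)\Big],
\end{equation}
where $R$ contains no negative powers of $\tau$ and vanishes at $t=0$.
\end{theorem}

\begin{proof}
\emph{Diagrams.} Cutting an internal line divides a tree diagram in two. Call the line soft if one side has no hard external particle. Call it a leg line if one side has exactly one, and a hard line otherwise.

The matter fields are not sourced by gravitons alone, so the soft subtrees sum to the background $g(\tau x)$. All other lines carry fluctuations about this background, for which we use a background covariant gauge \cite{sen,CKSSV}. We refer their indices to the frame $E$. The leg lines of particle $i$ sum to the solution $\psi_i$ of the linearised equation $\cK_g\psi_i=0$ which equals $\zeta_ie^{ip_i\cdot x}$ at $t=0$. Hence
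\begin{equation}\label{ZGamma}
Z=\Gamma_g(\psi_1,\dots,\psi_n),
\end{equation}
where $\Gamma_g$ is the amputated $n$-point function in the background. It contains only vertices and hard lines.

\emph{The legs.} Drop the label $i$ and let $p^2=-m^2$. The inverse of the flat kinetic matrix $\cK(q)$ is rational and covariant, with a simple pole at $q^2=-m^2$. So there are a covariant polynomial matrix $\Xi$ and a polynomial $b$ such that
\begin{equation}
\Xi(q)\,\cK(q)=b(q^2)\,(q^2+m^2),\qquad b(-m^2)\neq0 .
\end{equation}
The operator $\cK_g$ equals $\cK(-i\tau\nabla)$ plus terms containing curvature, where $\nabla$ acts on $y$. Reordering covariant derivatives also produces only curvature terms. Each curvature tensor carries a factor $\tau^2$. Therefore
\begin{equation}\label{laplace}
\Xi(-i\tau\nabla)\,\cK_g=b(-\tau^2\nabla^2)\,(m^2-\tau^2\nabla^2)+\tau^2\mathcal R ,
\end{equation}
where $\mathcal R$ is polynomial in $\tau$ and $\tau\nabla$.

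Write $\psi=e^{ip\cdot x+W(y)/\tau}\chi$ with $\chi=\zeta+\sum_A\chi_A(\tau)T_A$. Moving the exponential to the left replaces $-i\tau\nabla$ by $\pi-i\tau\nabla$. By the first equation of \eqref{optics}, the order $\tau^0$ term of \eqref{laplace} then vanishes. Dividing by $-i\tau b(-m^2)$ gives
\begin{equation}\label{transport}
\big(2\pi^\mu\nabla_\mu+\nabla_\mu\pi^\mu+\tau\mathcal L\big)\chi=0 ,
\end{equation}
with $\mathcal L$ a differential operator polynomial in $\tau$. The coefficient of $T_A$ in \eqref{transport} has the form
\begin{equation}
\big(2i\xi_A+O(\tau)\big)\chi_A=\sum_{B\subsetneq A}(\text{polynomial in }\tau)\,\chi_B,\qquad\chi_\emptyset=\zeta .
\end{equation}
By induction on $|A|$, each $\chi_A$ is regular at $\tau=0$. At $\tau=0$ the unique solution of \eqref{transport} is $e^\rho D(\Lambda)\zeta$, by \eqref{optics}. Expanding at fixed $x$, we obtain
\begin{equation}\label{leg}
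e^{-W_i/\tau}\psi_i(x)=e^{\rho_i}D(\Lambda_i)\zeta_i\;e^{i\pi_{i\mu}(0)x^\mu}+O(\tau).
\end{equation}
Every coefficient in this series is a polynomial in $x$ times $e^{ip_i\cdot x}$.

\emph{The hard part.} In momentum space, $\Gamma_g$ is a sum of terms $t_B\,\delta(\sum_iq_i+\tau K_B)$ multiplied by vertices and hard propagators. These factors are analytic near $q_i=p_i$ and $\tau=0$. The polynomials in \eqref{leg} act as finitely many derivatives in $q_i$. It follows that $e^{-\sum_iW_i/\tau}Z$ has no negative powers of $\tau$.

At $\tau=0$ the background insertions carry no momentum, so $\Gamma_g$ becomes the amputated function for the constant frame $E(0)$. This is the flat function in the coordinates $X$ defined by $x=E(0)X$. By \eqref{Epi}, the leading term of \eqref{leg} is $e^{\rho_i}D(\Lambda_i)\zeta_i\,e^{i(\Lambda_ip_i)\cdot X}$. This is a Lorentz transform of a physical plane wave, and inserting it in \eqref{ZGamma} gives the first term of \eqref{finite}. Finally, $R$ vanishes at $t=0$ because $Z(0,\tau)=M_0$.
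\end{proof}

\subsection{The Sub-subleading Theorem}

Let $\cW_A=\sum_iw_A(p_i)$, and define
\begin{align}
\cA&=\sum_at_aS_a^{(1)}+\sum_{a<b}t_at_b\,\cW_{ab},\\
\cB&=\sum_at_aS_a^{(2)}+\sum_{a<b}t_at_b\sum_i\Big[\rho_{ab}(p_i)+J_i\big(\lambda_{ab}(p_i)\big)\Big]+\sum_{a<b<c}t_at_bt_c\,\cW_{abc}.
\end{align}
Colons around a product will mean that the generators $J_i$ act on $M_0$ but do not differentiate the kernels. For a pair of gravitons set
\begin{equation}
s=k_1\cdot k_2,\qquad\sigma=\ep_1\cdot\ep_2,\qquad\alpha=\ep_1\cdot k_2,\qquad\beta=\ep_2\cdot k_1,
\end{equation}
and introduce the gauge invariant quantity
\begin{equation}\label{C}
C=(F_1p)\cdot(F_2p)=su_1u_2-\beta u_1\xi_2-\alpha u_2\xi_1+\sigma\xi_1\xi_2 .
\end{equation}

\begin{theorem}\label{thm:soft}
For every $N$ and for $r=0,1,2$, the term $M_N^{(r)}$ in \eqref{expansion} is the coefficient of $\tau^rt_1\cdots t_N$ in
\begin{equation}\label{main}
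\exp\Big(\sum_at_aS_a^{(0)}\Big)\Big[1+\tau\cA+\tau^2\Big(\tfrac12:\!\cA^2\!:+\,\cB\Big)\Big]M_0 .
\end{equation}
The two-graviton kernels are
\begin{align}
w_{12}&=\frac{\beta^2w_1+\alpha^2w_2}{s}-\frac{C^2}{s\,\xi_1\xi_2\,\xi_{12}},\qquad\qquad
\rho_{12}=\frac{C^2}{\xi_1\xi_2\,\xi_{12}^2},\label{w12}\\
\lambda_{12}&=\frac{\beta^2\lambda_1+\alpha^2\lambda_2}{s}+\frac1{2s}\Big(\frac{\alpha u_2}{\xi_2}-\frac{\beta u_1}{\xi_1}\Big)[F_1,F_2]\nonumber\\
&\quad-\frac{C}{s\,\xi_1\xi_2\,\xi_{12}}\Big((su_2-\beta\xi_2)F_1+(su_1-\alpha\xi_1)F_2-\tfrac12(\xi_1-\xi_2)[F_1,F_2]\Big),\label{l12}
\end{align}
where a $p$-independent term, which does not contribute to \eqref{main}, has been dropped from $\lambda_{12}$. The three-graviton kernel is
\begin{align}\label{w123}
w_{123}=\frac1{\xi_{123}}\Big\{p\gamma_{123}p+\sum_{\rm cyclic}\Big[&2(p\gamma_{12}k_3)\,w_3+2(\ep_3\cdot k_1)(\ep_3\cdot k_2)\,w_1w_2\nonumber\\
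&+\big(2u_3\,\ep_3\cdot K_{12}-w_3\,k_3\cdot K_{12}\big)w_{12}\Big]\Big\},
\end{align}
with $\gamma_{12}$ and $p\gamma_{123}p$ given in \eqref{g12} and \eqref{g123}.
\end{theorem}

\begin{proof}
By \eqref{expansion}, $M_N^{(r)}$ is the coefficient of $\tau^rt_1\cdots t_N$ in $Z(\tau t,\tau)$. We therefore replace $t$ by $\tau t$ in \eqref{finite} and expand through $\tau^2$.

In the exponent, $\cW_A$ is multiplied by $\tau^{|A|-1}$, so only $|A|\leq3$ is needed. The first term in the bracket is
\[
e^{\sum_i\rho_i}:\!\exp\Big(\sum_iJ_i(\log\Lambda_i)\Big)\!:M_0 .
\]
There $\lambda_A$ and $\rho_A$ are multiplied by $\tau^{|A|}$, so only $|A|\leq2$ is needed. The remainder $\tau R(\tau t,\tau)$ contributes only through the part of $R(t,0)$ which is linear in $t$. Comparing \eqref{finite} for one graviton with \eqref{single} shows that this part is $\sum_at_aS_a^{(2)}M_0$. Collecting these terms gives \eqref{main}. The kernels are obtained from \eqref{einstein} and \eqref{optics} in Appendix~\ref{app:kernels}.
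\end{proof}

The order $\tau$ term of \eqref{main} is the theorem of \cite{CKSSV}. (Terms in $w_{12}$ that are linear in $p$ drop out at that order by momentum conservation.) The order $\tau^2$ term is the new result. For two gravitons it reads
\begin{align}
M_2^{(2)}=\Big[&S_1^{(0)}S_2^{(2)}+S_2^{(0)}S_1^{(2)}+\tfrac12:\!\{S_1^{(1)},S_2^{(1)}\}\!:\nonumber\\
&+\sum_i\Big(\rho_{12}(p_i)+J_i\big(\lambda_{12}(p_i)\big)\Big)\Big]M_0 .
\end{align}
For every $N$, the soft factor depends on the theory only through the matrices $\mathcal N_{a,i}$ of the single soft theorem.

\section{Simultaneous Soft Theorems and Asymptotic Symmetries}\label{sec:ward}

\subsection{The Nested Ward Identities}

Following \cite{AKR}, we read a nested Ward identity as the identity of one charge, evaluated in a state which already contains soft gravitons. We thus apply \eqref{single} to graviton $N$ in $M_N(\tau k_1,\dots,\tau zk_N)$ and then expand in $\tau$.

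The two expansions commute. The only small denominators are $\tau(2\xi^i_A+\tau K_A^2)$ and $\tau^2K_A^2$. After $k_N\to zk_N$, each is a monomial in $\tau$ and $z$ times a function which is non-zero at $\tau=z=0$.

Split $S_N^{(j)}$ into the part acting on the hard particles, which scales as $\tau^{j-1}$, and the part acting on the other soft gravitons, which scales as $\tau^0$. Writing $[z^l]$ for the coefficient of $z^l$, we find
\begin{equation}\label{ward}
[z^{j-1}]\,M_N^{(r)}(k_1,\dots,zk_N)=S^{(j)}_{N,\rm hard}\,M_{N-1}^{(r-j)}+S^{(j)}_{N,\rm grav}\,M_{N-1}^{(r-1)},\qquad j=0,1,2 .
\end{equation}
The same holds with any other graviton in place of $N$. Terms with a negative superscript vanish, and $M_0^{(r)}=\delta_{r0}M_0$. We call $j=0,1$ the BMS identities. For $N=2$ and $r=1$ they are the two subleading consecutive theorems of \cite{AKR}.

\subsection{Locality and Universality}

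The identities \eqref{ward} constrain a function only near the boundaries $\omega_a=0$. To reach finite energy ratios one must say which singularities are allowed. Consider a candidate family $\widetilde M_N^{(r)}$, $r\leq2$, defined for every process in every theory of Section~\ref{sec:single}, with $\widetilde M_0=M_0$. Fix the directions and polarisations of the soft gravitons, and put
\begin{equation}
G_N^{(r)}=\omega_1\cdots\omega_N\,\widetilde M_N^{(r)} .
\end{equation}
We call the family \emph{admissible} if it has the following two properties.

\medskip\noindent\textbf{Locality.} $G_N^{(r)}$ is a linear combination of products of the following blocks. The blocks in a product involve disjoint sets of gravitons and have total weight $r$.
\begin{align}
\text{weight 1:}&\quad \omega_a,\qquad\frac{\omega_a\omega_b}{\xi^i_{ab}};\nonumber\\
\text{weight 2:}&\quad \omega_a^2,\qquad\omega_a\omega_b\Big(\frac{\xi^i_b}{\xi^i_{ab}}\Big)^l\ \ (l=1,2),\qquad
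\frac{\omega_a\omega_b\omega_c\,Q_1}{\xi^i_{ab}\,\xi^i_{abc}},\qquad\frac{Q_5}{K_{abc}^2\,\xi^i_{abc}} .\label{blocks}
\end{align}
Here $Q_l$ is any homogeneous polynomial of degree $l$ in $\omega_a,\omega_b,\omega_c$. The coefficients are distributions in the hard momenta which do not depend on the soft energies. The denominators are those of a hard line after it has absorbed two or three gravitons, and of a virtual soft graviton.

\medskip\noindent\textbf{Universality.} The terms with poles in $\xi_{12}$ for $N=2$, and the terms with two disjoint pair poles for $N=4$, have the form
\begin{align}
\widetilde M_2^{(1)}:&\quad\sum_i\frac{c(p_i)}{\xi^i_{12}}\,M_0,\nonumber\\
\widetilde M_2^{(2)}:&\quad\sum_i\sum_{l=1,2}\Big(\frac{\xi_2^i}{\xi_{12}^i}\Big)^l\,O_l^i\,M_0,\qquad O_l^i=\phi_l(p_i)+J_i\big(\mu_l(p_i)\big),\label{univ}\\
\widetilde M_4^{(2)}:&\quad\sum_{i,i'}\frac{c(p_i,p_{i'})}{\xi_{12}^i\,\xi_{34}^{i'}}\,M_0\quad\text{and likewise for the other pairings.}\nonumber
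\end{align}
The functions $c$, $\phi_l$ and $\mu_l$ are rational, and are the same for all particles, masses and theories. They are homogeneous, as befits factors containing no mass scale: $c$ has degree two in each argument, while $\phi_l$ and $\mu_l$ have degree zero.

\medskip
The dependence on the soft directions and polarisations is arbitrary. We do not prescribe any residue, and we do not assume exponentiation or any other relation between different $N$.

The family \eqref{main} is admissible. Indeed, $\omega_aS_a^{(j)}$ is proportional to $\omega_a^j$. Since $C$, $s$ and $\xi_1\xi_2$ are all proportional to $\omega_1\omega_2$, the kernels \eqref{w12} and \eqref{l12} have the required form. By \eqref{g12}, $\omega_1\omega_2\gamma_{12}$ is a polynomial in the energies. So the pole of $w_{12}$ in \eqref{w123} gives the block containing $Q_1$, and the rest of \eqref{w123} gives the block containing $Q_5$.

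\begin{theorem}\label{thm:ward}
(a) The family \eqref{main} is the only admissible solution of the identities \eqref{ward} for $r\leq2$.

(b) For $r\leq1$, the admissible solutions of the BMS identities alone are precisely those obtained from \eqref{main} by
\begin{equation}\label{ambiguity}
w_{ab}\to w_{ab}+\kappa_{ab}\,\frac{\nu_a\nu_b}{\xi_{ab}},
\end{equation}
where $\kappa_{ab}$ depends only on the directions and polarisations of the two gravitons. In four dimensions, Lorentz and gauge invariance force $\kappa_{ab}=0$ for opposite helicities. They leave one constant for $(+,+)$ and one for $(-,-)$.
\end{theorem}

The proof uses an elementary fact about additive conservation laws, of the kind familiar from the collision invariants of kinetic theory.

\begin{lemma}\label{lem}
(i) Let $f$ be rational and homogeneous of degree one. Suppose that, for some fixed $p_4$, we have $\sum_{i=1}^4f(p_i)=0$ on an open set of solutions of $\sum_ip_i=0$. Then $f$ is linear.

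(ii) Let $\phi$ and the antisymmetric matrix $\mu$ be rational and homogeneous of degree zero. If $\sum_i[\phi(p_i)+J_i(\mu(p_i))]M_0=0$ for every process, then $\phi=0$ and $\mu$ is constant.
\end{lemma}

\begin{proof}
(i) Eliminate $p_3$, and differentiate once in $p_1$ and once in $p_2$. The Hessian of $f$ vanishes on an open set. So $f$ is affine, and by homogeneity it is linear.

(ii) Take a contact interaction of four distinct scalars, for which $M_0\propto\delta(P)$ with $P=\sum_ip_i$. As the masses vary, the momenta fill an open subset of $P=0$. Multiplying the hypothesis by $P^\nu$ gives $\sum_i\mu(p_i)p_i=0$ there. By (i), $\mu(p)p=Lp$ for a constant matrix $L$, which is antisymmetric because $p\cdot Lp=0$.

By Lorentz invariance we may subtract $L$ from $\mu$. Then $J_i(\mu)$ acts trivially on scalars, so $\sum_i\phi(p_i)=0$. The argument of (i) shows that $\phi$ is affine. It is therefore constant, and the constant is zero.

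Finally let particle 1 be a massive vector, with $M_0\propto(\zeta_1\cdot p_2)\delta(P)$. Then $p_2\cdot\mu(p_1)\zeta_1=0$ for an open set of $p_2$ and all $\zeta_1\perp p_1$. Together with $\mu(p_1)p_1=0$, this gives $\mu=0$.
\end{proof}

\subsection{From Ward Identities to the Subleading Theorem}\label{sec:sub}

We argue by induction on $N$. Suppose two admissible solutions agree for fewer than $N$ gravitons, and let $\Delta$ denote their difference. The right side of \eqref{ward} cancels in the difference. Identity $j$ therefore says that the coefficient of $\omega_a^j$ in $\Delta G_N^{(r)}$ vanishes, for each $a$. For $N=1$ we have $\Delta G_1^{(r)}\propto\omega_1^r$, so this case is immediate.

\paragraph{The case $N>2r$.} Let $R_a$ extract the coefficient of $\omega_a^0$ in the Laurent expansion at $\omega_a=0$. The supertranslation identity gives $R_a\Delta G=0$, and so
\begin{equation}\label{projector}
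\Delta G=(1-R_1)\cdots(1-R_N)\,\Delta G .
\end{equation}
The operator on the right annihilates any term which is independent of one of the energies. By \eqref{blocks}, a term of weight $r$ depends on at most $2r$ energies. Hence $\Delta G_N^{(r)}=0$ for $N>2r$. This settles $r=0$, and for $r=1$ it leaves only $N=2$.

\paragraph{Two gravitons.} Here
\begin{equation}
\Delta M_2^{(1)}=\frac{B_1}{\omega_1}+\frac{B_2}{\omega_2}+\sum_i\frac{c(p_i)}{\omega_1\nu_1^i+\omega_2\nu_2^i}\,M_0 .
\end{equation}
The supertranslation identities give $B_1=B_2=0$. The superrotation identities give
\begin{equation}\label{cond1}
\sum_i\frac{c(p_i)}{\nu_1^i}=\sum_i\frac{c(p_i)}{\nu_2^i}=0
\end{equation}
on the support of $M_0$. Apply Lemma~\ref{lem}(i) to the four-scalar process. Both $c/\nu_1$ and $c/\nu_2$ are linear in $p$, and hence $c=\kappa_{12}\nu_1\nu_2$. The identity with $j=2$ requires in addition
\begin{equation}\label{cond2}
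\sum_i\frac{c(p_i)\,\nu_2^i}{(\nu_1^i)^2}=0 .
\end{equation}
Then $\kappa_{12}\nu_2^2/\nu_1$ must be linear in $p$, so $\kappa_{12}=0$. This proves part (a) for $r\leq1$.

\paragraph{The BMS ambiguity.} Without \eqref{cond2}, the argument shows that a solution is determined by $\kappa$. Conversely, the replacement \eqref{ambiguity} changes the subleading term by
\begin{equation}
\Delta M_N^{(1)}=\sum_{a<b}\kappa_{ab}\sum_i\frac{\nu_a^i\nu_b^i}{\xi^i_{ab}}\prod_{c\neq a,b}S_c^{(0)}\,M_0 .
\end{equation}
As $\omega_b\to0$, the sum over $i$ tends to $\sum_i\nu_b^i/\omega_a$, which vanishes by momentum conservation. Thus $\Delta M_N^{(1)}=S_{N,\rm hard}^{(0)}\Delta M_{N-1}^{(1)}+O(\omega_N)$. Both BMS identities therefore hold for every $N$.

If the amplitude is Lorentz and gauge invariant, then so is $\kappa_{12}/(\omega_1\omega_2)$. In four dimensions, go to the centre of mass frame of the two gravitons. A rotation by $\theta$ about their common axis multiplies this function by $e^{i(h_1-h_2)\theta}$, where $h_a$ are the helicities. So it vanishes for opposite helicities. The Lorentz group is transitive on pairs of distinct null directions, so for equal helicities the function is unique up to a constant. The ambiguity in $w_{12}$ is then a multiple of
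\begin{equation}
\frac{(\tr F_1F_2)^2}{(k_1\cdot k_2)^3}\;\frac{(p\cdot k_1)(p\cdot k_2)}{p\cdot(k_1+k_2)} .
\end{equation}
This proves part (b).

\subsection{From Ward Identities to the Sub-subleading Theorem}

We now take $r=2$ and use all three identities, so that $\Delta G=O(\omega_a^3)$ for each $a$. The cases $N=2,3,4$ remain. The steps below are linear, and divide only by functions which are non-zero at generic kinematics. They therefore apply to distribution-valued coefficients.

\paragraph{Two gravitons.} With $q_i=\xi_2^i/\xi_{12}^i$,
\begin{equation}
\Delta M_2^{(2)}=B_0+B_1\frac{\omega_2}{\omega_1}+B_2\frac{\omega_1}{\omega_2}+\sum_i\big(q_iO_1^i+q_i^2O_2^i\big)M_0 .
\end{equation}
Near $\omega_2=0$ we have $q=\xi_2/\xi_1+\dots$, and near $\omega_1=0$ we have $q=1-\xi_1/\xi_2+\dots$. Three of the six identities give $B_0=B_1=B_2=0$. The other three say that each of
\begin{equation}
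O_1+O_2,\qquad\frac{\nu_2}{\nu_1}\,O_1,\qquad\frac{\nu_1}{\nu_2}\,(O_1+2O_2)
\end{equation}
annihilates $M_0$ when summed over the legs. By Lemma~\ref{lem}(ii), these operators are $J(L_0)$, $J(L_1)$ and $J(L_2)$ for constant matrices $L_0,L_1,L_2$. They obey
\begin{equation}
\frac{\nu_1}{\nu_2}L_1+\frac{\nu_2}{\nu_1}L_2=2L_0
\end{equation}
for all $p$. Hence all three matrices vanish, and $O_1=O_2=0$.

\paragraph{Three gravitons.} Regard $(\omega_1:\omega_2:\omega_3)$ as a point of the projective plane. Fix a leg $i$ and consider the point $\omega_3=\xi_{12}^i=0$. For generic kinematics, the only denominators which vanish there are $\xi_{12}^i$ and $\xi_{123}^i$.

Set $\omega_1=1$, and use $X=\xi_{12}^i$ and $Y=\xi_3^i$ as local coordinates. From \eqref{blocks} and the identity $Y/[X(X+Y)]=1/X-1/(X+Y)$, we get
\begin{equation}
\Delta G=\frac{b_2}{X^2}+\frac{b_0+b_1Y}{X}+\frac{h(Y)}{X+Y}+\text{regular},\qquad h(Y)=\sum_{l\geq0}h_lY^l .
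\end{equation}
The coefficients of $Y^0$, $Y^1$ and $Y^2$ must vanish identically in $X$. The singular part of the last one is
\[
\frac{h_0}{X^3}-\frac{h_1}{X^2}+\frac{h_2}{X},
\]
so $h_0=h_1=h_2=0$. The first two then give $b_0=b_1=b_2=0$. The same argument applies to the other two pairs of gravitons.

There are thus no poles at $\xi^i_{ab}=0$, and the terms belonging to leg $i$ combine into $Q_5/(K_{123}^2\,\xi_{123}^i)$. On the line $\xi_{123}^i=0$, the quintic $Q_5$ has a triple zero at each of the three points $\omega_a=0$. It therefore vanishes on that line. This holds for every $i$, so $\Delta G=Q_4/K_{123}^2$ for some quartic $Q_4$. The quartic is divisible by $(\omega_1\omega_2\omega_3)^3$, and so it is zero.

\paragraph{Four gravitons.} By \eqref{projector}, only the products of two pair blocks survive. Hence $\Delta M_4^{(2)}$ has the form of the last line of \eqref{univ}. Expand it near $\omega_1=0$ and near $\omega_2=0$, and take the residue of each coefficient at $\xi_{34}^{i'}=0$. The other pairings have no such pole. We obtain \eqref{cond1} and \eqref{cond2} for the function $p\mapsto c(p,p_{i'})$. Lemma~\ref{lem}(i) applies with $p_{i'}$ as the fixed momentum, and gives $c=0$ as in Section~\ref{sec:sub}. The other pairings vanish in the same way.

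This completes the proof of Theorem~\ref{thm:ward}. \qed

\section{Relating the Soft Theorem to a Finite Transformation}\label{sec:finite}

Apart from the remainder $R$, equation \eqref{finite} says that the soft gravitons act separately on each hard particle, through
\begin{equation}\label{U}
(Uf)(p,\zeta)=e^{W/\tau}\,e^{\rho}\,f\big(\Lambda p,D(\Lambda)\zeta\big).
\end{equation}
We regard this as a series in the $t_a$, defined at generic $p$.

The factor $e^{2\rho}$ is the Jacobian $\mathcal J$ of $p\mapsto\Lambda p$ for the invariant measure on the mass shell. To see this, label the mass shell over each point $y$ by $p$, using \eqref{Epi}. The Liouville measure becomes $\mathcal J\sqrt{-g}\,d^dy\,d^dp\,\delta(p^2+m^2)$. The geodesic flow preserves this measure, keeps $p$ fixed and moves $y$ along $\pi$. Hence $\nabla_\mu(\mathcal J\pi^\mu)=0$. By \eqref{optics}, $e^{2\rho}$ obeys the same equation, and uniqueness gives $\mathcal J=e^{2\rho}$.

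Now take a massless particle in four dimensions, with energy $\mathcal E$ and direction $\hat n$. Since $W$ has degree one in $p$, the factor $e^{W/\tau}$ is a supertranslation. Since $\Lambda$ has degree zero, it acts by
\begin{equation}
\hat n\mapsto\varphi(\hat n),\qquad \mathcal E\mapsto\Theta(\hat n)\,\mathcal E,\qquad\Theta^2\det d\varphi=e^{2\rho},
\end{equation}
together with a helicity phase. In the generalised BMS group, retarded time is rescaled by $(\det d\varphi)^{1/2}$, which means $\Theta^2\det d\varphi=1$. In the Weyl BMS group \cite{BMSW}, $\Theta$ is an independent function.

Through subleading order, \eqref{main} uses $\Lambda$ only to first order, where $\rho_a=0$. So the subleading theorem is the action of a generalised BMS transformation, for every $N$. Its contact term $w_{12}$ is the second order part of the supertranslation parameter.

At the next order $\rho_{12}\propto C^2$ appears. In the gauge $\ep_a\cdot p=0$ we have $C=(\ep_1\cdot\ep_2)\,\xi_1\xi_2$. This vanishes for equal helicities and is non-zero for opposite helicities. Two gravitons of opposite helicity therefore produce an independent Weyl rescaling, and \eqref{U} leaves the generalised BMS group. By Lemma~\ref{lem}(ii), no other universal choice of $\lambda_{12}$ and $\rho_{12}$ in \eqref{main} removes this term.

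\section{Discussion and Conclusion}

We have obtained the simultaneous soft graviton theorem through sub-subleading order for any number of gravitons. Beyond the single soft operators, it involves three two-graviton kernels and one three-graviton kernel, all independent of the theory. Among local and universal soft factors, it is equivalent to the nested Ward identities. For the question raised in \cite{AKR}, the answer in this class depends on helicity. BMS symmetry determines the subleading simultaneous factor for opposite helicities. For equal helicities the subleading BMS identities leave one constant free.

Our analysis has three limitations. It is confined to tree level, and in four dimensions loops introduce logarithms of the soft energies. It holds at generic angles, and so says nothing about distributions supported where two directions coincide. It also treats the nested identities as relations between amplitudes, and does not construct the soft superrotation charge as an operator. That construction, whose difficulties are described in \cite{AKR}, would be needed to turn \eqref{U} into a statement about a Hilbert space of vacua.

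\appendix

\section{Computation of the Kernels}\label{app:kernels}

\paragraph{The metric.} Since $g=1+2\gamma+4\gamma^2+\dots$, we can write $g_{\mu\nu}=\eta_{\mu\nu}+2\sum_AH_{A\mu\nu}T_A$ with
\begin{equation}
H_a=\gamma_a,\qquad H_{12}=\gamma_{12}+2\sigma\,\ep_1\odot\ep_2 .
\end{equation}
Define $P_A$ by $p_\mu\Gamma^\mu_{\alpha\beta}=i\sum_AP_{A\alpha\beta}T_A$, and let $\mathcal G(K,H;v)=K\odot(Hv)-(K\cdot v)H$. The definition of the Christoffel symbols gives
\begin{align}
P_a&=\mathcal G(k_a,\gamma_a;p)=u_a\,k_a\odot\ep_a-\xi_a\,\ep_a\ep_a,\\
P_{12}&=\mathcal G(K_{12},H_{12};p)-2u_2\,\mathcal G(k_1,\gamma_1;\ep_2)-2u_1\,\mathcal G(k_2,\gamma_2;\ep_1).
\end{align}
Contract \eqref{einstein} with $p_\mu p_\nu$. The coefficient of $T_{12}$ is
\[
s\,p\gamma_{12}p=\alpha^2u_2^2+\beta^2u_1^2-\tr(P_1P_2).
\]
As $p$ is arbitrary, this yields
\begin{equation}\label{g12}
s\gamma_{12}=\beta^2\ep_1\ep_1+\alpha^2\ep_2\ep_2-(s\sigma+\alpha\beta)\,\ep_1\odot\ep_2+\beta\sigma\,\ep_1\odot k_2+\alpha\sigma\,k_1\odot\ep_2-\tfrac12\sigma^2\,k_1\odot k_2 .
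\end{equation}
The coefficient of $T_{123}$ is
\begin{equation}\label{g123}
p\gamma_{123}p=\frac2{K_{123}^2}\sum_{\rm cyclic}\Big[u_3^2\,k_3\gamma_{12}k_3+(\ep_3\cdot K_{12})^2\,p\gamma_{12}p-\tr(P_{12}P_3)+4\,\ep_3P_1P_2\ep_3\Big].
\end{equation}

\paragraph{The phase.} Insert $\pi_\mu=p_\mu+\sum_AK_{A\mu}w_AT_A$ in the first equation of \eqref{optics}. The first two orders are $\xi_aw_a=u_a^2$ and
\begin{equation}
\xi_{12}w_{12}=p\gamma_{12}p+2\alpha u_1w_2+2\beta u_2w_1-sw_1w_2 .
\end{equation}
By \eqref{g12} and the square of \eqref{C}, the right side equals
\[
\frac{\xi_{12}}s\big(\beta^2w_1+\alpha^2w_2\big)-\frac{C^2}{s\,\xi_1\xi_2}.
\]
This gives $w_{12}$ in \eqref{w12}. The third order is \eqref{w123}.

\paragraph{The focusing factor.} Let $\vartheta=\nabla_\mu\pi^\mu$. In vacuum, the Raychaudhuri equation is $\pi^\mu\partial_\mu\vartheta=-\nabla_\mu\pi_\nu\nabla^\mu\pi^\nu$. At first order,
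\begin{equation}
\nabla_\mu\pi_\nu=i\sum_a\big(w_ak_ak_a-P_a\big)_{\mu\nu}T_a=i\sum_a\frac{(F_ap)_\mu(F_ap)_\nu}{\xi_a}\,T_a .
\end{equation}
Hence $\vartheta_a=0$ and $i\xi_{12}\vartheta_{12}=2C^2/(\xi_1\xi_2)$. The second equation of \eqref{optics} gives $\rho_a=0$ and $2i\xi_{12}\rho_{12}=-\vartheta_{12}$. This is $\rho_{12}$ in \eqref{w12}.

\paragraph{The Lorentz transformation.} Let a dot denote $-i\pi^\mu\partial_\mu$. A parallel covector obeys $\dot v=(\tfrac12\dot g+\Sigma)g^{-1}v$, where
\[
\Sigma_{\mu\lambda}=-\tfrac i2\,\pi^\nu\big(\partial_\mu g_{\lambda\nu}-\partial_\lambda g_{\mu\nu}\big).
\]
Passing to frame components $Ev$ and using $g=E^{-2}$, we find
\begin{equation}\label{Omega}
\dot\Lambda=\Omega\Lambda,\qquad\Omega=E\Sigma E+\tfrac12\big(\dot EE^{-1}-E^{-1}\dot E\big).
\end{equation}
The coefficient of $T_a$ in $\pi^\mu$ is $V_a=w_ak_a-2u_a\ep_a$. Expanding $\Omega$ gives $\Omega_a=u_aF_a$, which reproduces $\lambda_a$, and
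\begin{align}
\Omega_{12}={}&K_{12}\wedge(H_{12}p)+(\ep_1\cdot V_2)F_1+(\ep_2\cdot V_1)F_2\nonumber\\
&-u_2\{\gamma_1,F_2\}-u_1\{\gamma_2,F_1\}+\tfrac12(\xi_2-\xi_1)[\gamma_1,\gamma_2].
\end{align}
The coefficient of $T_{12}$ in $\Lambda$ is $\lambda_{12}+\frac12\{\lambda_1,\lambda_2\}$, whose second term is symmetric. The antisymmetric part of \eqref{Omega} is therefore
\begin{equation}
\xi_{12}\lambda_{12}=\Omega_{12}-(V_2\cdot k_1)\lambda_1-(V_1\cdot k_2)\lambda_2+\tfrac12(\xi_1-\xi_2)[\lambda_1,\lambda_2].
\end{equation}
To evaluate it we use \eqref{g12} and
\begin{gather*}
\{\gamma_1,F_2\}=\sigma\,k_2\wedge\ep_1+\alpha\,\ep_1\wedge\ep_2,\qquad[\gamma_1,\gamma_2]=\sigma\,\ep_1\wedge\ep_2,\\
[F_1,F_2]=\alpha\,k_1\wedge\ep_2-\beta\,k_2\wedge\ep_1-\sigma\,k_1\wedge k_2-s\,\ep_1\wedge\ep_2 .
\end{gather*}
The result is
\begin{equation}\label{lfinal}
\xi_{12}\lambda_{12}=c_1F_1+c_2F_2+c_0[F_1,F_2]+\frac{\sigma\xi_{12}}{2s}\big(\beta\,k_2\wedge\ep_1+\alpha\,k_1\wedge\ep_2\big),
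\end{equation}
where $c_2$ is $c_1$ with the gravitons exchanged, and
\begin{align}
c_1&=\frac{\beta^2u_1-(s\sigma+\alpha\beta)u_2+\beta\sigma\xi_2}{s}+\alpha w_2-\frac{u_1}{\xi_1}(sw_2-2\beta u_2)\nonumber\\
&=\frac{\xi_{12}\,\beta^2u_1}{s\,\xi_1}-\frac{C\,(su_2-\beta\xi_2)}{s\,\xi_1\xi_2},\\
c_0&=\frac{\alpha u_2-\beta u_1+\frac12\sigma(\xi_1-\xi_2)}{s}+\frac{(\xi_1-\xi_2)u_1u_2}{2\xi_1\xi_2}\nonumber\\
&=\frac{\xi_{12}}{2s}\Big(\frac{\alpha u_2}{\xi_2}-\frac{\beta u_1}{\xi_1}\Big)+\frac{(\xi_1-\xi_2)\,C}{2s\,\xi_1\xi_2}.
\end{align}
The last term of \eqref{lfinal} adds a $p$-independent matrix to $\lambda_{12}$. It drops out of \eqref{main} because $M_0$ is Lorentz invariant. The other terms give \eqref{l12}.

\section{Comparison with Consecutive Limits}\label{app:checks}

The kernels were computed without using \eqref{ward}, so these identities provide an independent check. Let graviton 2 be the softer one, and put $\delta=(F_2p)\cdot\partial_p$. Then
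\begin{equation}
\delta u_1=\alpha u_2-\sigma\xi_2,\qquad\delta\xi_1=su_2-\beta\xi_2,\qquad\delta^2u_1=\delta^2\xi_1=0,\qquad C=u_1\,\delta\xi_1-\xi_1\,\delta u_1 .
\end{equation}
Since $w_1$ is Lorentz invariant, the generator $J(F_2)$ of graviton 1 acts on it as $-\delta$.

For $r=1$, the contact terms on the right side of \eqref{ward} are
\begin{align}
j=0:&\quad\frac{\beta^2}{s}\,w_1,\nonumber\\
j=1:&\quad\Big(\frac{u_2}{\xi_2}-\frac\beta s\Big)\delta w_1=\frac{(\alpha u_2-\sigma\xi_2)^2}{s\,\xi_2}-\frac{C^2}{s\,\xi_1^2\xi_2},\\
j=2:&\quad\frac{\delta^2w_1}{2s}=\frac{C^2}{s\,\xi_1^3}.\nonumber
\end{align}
Up to a term linear in $p$, these are the first three terms in the expansion of $w_{12}$. The pole term of the simultaneous factor is the consecutive term $-C^2/(s\xi_1^2\xi_2)$ multiplied by $\xi_1/(\xi_1+\xi_2)$.

For $r=2$ and $j=2$, the contact term without a generator is $\delta^2w_1/(2\xi_2)=C^2/(\xi_1^3\xi_2)$. This is the leading term of $\rho_{12}$.

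For $r=2$ and $j=1$, we use $[J(\lambda),J(\lambda')]=-J([\lambda,\lambda'])$ for constant matrices. The contact term is the generator associated with
\begin{equation}
\frac{u_1}{\xi_1}\Big(\frac{u_2}{2\xi_2}-\frac\beta s\Big)[F_1,F_2]-\frac{C\,(su_2-\beta\xi_2)}{s\,\xi_1^2\xi_2}\,F_1 .
\end{equation}
This differs from the order $z^0$ term of \eqref{l12} only by the $p$-independent matrix $\sigma[F_1,F_2]/(2s)$.

\end{document}
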